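# INFERENCE FOR LARGE COVARIANCE MATRICES AND CORRELATION NETWORKS UNDER ARBITRARY STATIONARY DEPENDENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one stretch of a high-dimensional stationary Gaussian process whose temporal dependence is unknown. Each component may have its own memory, of any strength, and no mixing, decay or ergodicity is assumed. For centered processes we construct a simultaneous confidence region for the covariance matrix that is valid at every sample size. Its radius adapts to the unknown dependence. A matching lower bound shows that it is optimal in the sample size, the dimension, the memory and the confidence level. Thresholding and constrained $\ell_1$ minimization then attain, without tuning, the rates that previously required knowledge of the dependence. We also estimate the graph of dependent pairs with finite-sample control of the family-wise error rate. Over compact classes of spectra, an edge is found once its root mean square coherence exceeds $(2+\eta)\sqrt{(\log p)/n}$, for any $\eta>0$. The constant 2 is the one for independent observations, and it cannot be lowered even if the spectra are known.

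## 1. Introduction

Let $X_1,\dots,X_n$ be consecutive observations of a $p$-dimensional stationary process with covariance matrix $\Sigma=(\sigma_{ij})$, correlation matrix $R=(\rho_{ij})$ and precision matrix $\Omega=\Sigma^{-1}$. When $p$ is large, these matrices are estimated by regularization, for example by thresholding [6, 19] or by constrained $\ell_1$ minimization (CLIME; [9]). Each method needs a tuning parameter of the order of the largest entrywise error of the sample covariance matrix. For independent and identically distributed (i.i.d.) observations this order is $\sqrt{(\log p)/n}$.

Under temporal dependence the error can be much larger, as has been known since Yule's study of nonsense correlations [25]. Short-memory processes were treated in [10]. Shu and Nan [22] allowed long memory that differs from one series to another, and obtained the order

$$u_n=\max\big\{(g_F\log p/n)^{1/2},\ g_2\log p/n\big\},\tag{1}$$

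where $g_F$ and $g_2$ measure the dependence. Their motivation was resting-state functional magnetic resonance imaging (rfMRI), with autocorrelations bounded by $t^{-\alpha}$ for $\alpha=0.3$.

These guarantees require tuning parameters proportional to the unknown $u_n$. Shu and Nan proposed a gap-block cross-validation and left its justification open, together with the choice of the threshold that recovers the support of $\Omega$. Their theory therefore does not say which connections in a given data set are real. Simultaneous inference was recently obtained in [26, 27], but only for $\alpha>1/2$.

In this article we show that, for Gaussian data, stationarity alone is enough to answer this question.

1. There is an explicit confidence region for $\Sigma$ that is valid for all centered stationary Gaussian processes, all $n$ and all $p$. At any fixed level its radius is of order at most $u_n$, and no valid region does better (Theorems 1 and 2).
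2. With this radius as tuning parameter, thresholding and CLIME attain the rates of [22] and recover supports (Theorem 3).
3. The graph of dependent pairs can be estimated with finite-sample family-wise error control for all stationary Gaussian processes. Over compact classes of spectra, the same procedure attains the i.i.d. detection boundary with its sharp constant (Theorems 4–6). For $\alpha=0.3$ the required signal falls from $(\log p)/n^{0.3}$ to $2\sqrt{(\log p)/n}$.

The first result comes from splitting the estimation error. The part carried by about $\log p$ leading temporal directions is bounded through the eigenvalues of an observable Hankel matrix, and the remainder concentrates. The third comes from a Student-type tail bound that holds for every stationary Gaussian sequence.

Section 2 describes the model and earlier work. Section 3 gives the confidence regions, Section 4 the estimators and Section 5 the results on graphs. Section 6 extends the error control to sub-Gaussian data. Technical lemmas and all proofs follow the main text.

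## 2. Temporal dependence

For a matrix $M$, we write $\|M\|_2$, $\|M\|_F$, $\|M\|_1$ and $|M|_\infty$ for the spectral norm, the Frobenius norm, the largest absolute column sum and the largest absolute entry. For a vector $v$, $\|v\|$ is the Euclidean norm and $|v|_1$ the $\ell_1$ norm. For a finite sequence $a$, put $\check a(\omega)=\sum_ta_te^{-\mathrm it\omega}$. The space $L^2$ and spectral densities refer to the measure $d\omega/2\pi$ on $[-\pi,\pi]$. Unless stated otherwise, $C$ and $c$ are positive absolute constants.

### 2.1. The model and the dependence measure

Except in Section 6, $\{X_t\}$ is a stationary Gaussian process in $\mathbb R^p$, with $p\ge2$ and all $\sigma_{ii}>0$. We write $X_{[i]}=\{X_{it}\}$ for the $i$th series and $R_{[i]}$ for its $n\times n$ autocorrelation matrix. The spectral measure is arbitrary and may have atoms. Following [22], we describe the dependence by bounds

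$$\max_i n^{-1}\|R_{[i]}\|_F^2\le g_F,\qquad \max_i\|R_{[i]}\|_2\le g_2,\qquad \max_i\sigma_{ii}\le v_0.\tag{2}$$

These bounds are used only to describe performance. None of our procedures uses them.

If the autocorrelations are uniformly summable, then $g_F$ and $g_2$ are bounded. If they are $O(t^{-\alpha})$ with $\alpha<1/2$, we may take $g_F\asymp n^{1-2\alpha}$ and $g_2\asymp n^{1-\alpha}$, so that $u_n\asymp(\log p)/n^\alpha$.

### 2.2. Comparisons to existing work

The closest work on confidence regions is [26], which is applied to graphical model testing in [27]. It treats centered Gaussian linear processes whose coefficients decay like $t^{-\beta}$ with $\beta>3/4$, that is, $\alpha>1/2$. It also requires $\log p$ to be at most a small power of $n$. In that range its block bootstrap is asymptotically exact, whereas our region is conservative. For $\alpha<1/2$ the sample covariance is no longer asymptotically Gaussian, and the long-run variances used for thresholding in [28] are infinite.

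Independence of two series is usually tested by correcting the variance of the sample correlation [1, 4], or by prewhitening and spectral methods [13, 14, 21]. These tests are calibrated asymptotically, under conditions on the spectra. For regression with a fixed design, [18] studies when some critical value controls the size over all stationary Gaussian errors.

The shift tests of [12, 24] compare a statistic with its values after time shifts, and we borrow this device. They are valid for all stationary sequences, but their p-values are at least $1/n$. A barrier of this kind is unavoidable without distributional assumptions. Extend two observed sequences periodically and give them independent uniform shifts. This is a stationary null law under which the observed data have probability at least $n^{-2}$. A distribution-free test at level $\delta/p^2$ therefore has no power when $p\gg n$. Theorem 4 removes this barrier for Gaussian data.

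## 3. Confidence regions for covariance and correlation matrices

In this section and the next, the mean is known and taken to be zero; see Remark 3. Let $m=\lceil n/2\rceil$, and form the Hankel matrices $H_i=(X_{i,s+t-1})_{1\le s,t\le m}$. Define

$$\hat\sigma_{ij}=m^{-2}\operatorname{tr}(H_i^\top H_j),\qquad G_i=m^{-2}H_iH_i^\top .$$

The unbiased estimator $\hat\Sigma=(\hat\sigma_{ij})$ is the average of the sample covariance matrices of $m$ sliding windows. Let $\hat R$ be the corresponding correlation matrix.

For a positive semidefinite matrix $A$ and an integer $r\ge1$, let

$$\kappa_r(A)=\max\{\operatorname{tr}(WA):\ 0\preceq W\preceq I,\ \|W\|_F^2\le r\}.$$

Up to a factor of two, this is the sum of the $r$ largest eigenvalues of $A$ plus $\sqrt r$ times the Euclidean norm of the others. The same functional governs the tails of Rademacher sums [17]. Given $\delta\in(0,1)$, put $r=\lceil\log(8p^2/\delta)\rceil$ and

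$$\hat\tau_i=14\{\kappa_r(G_i)+54\,\delta^{-2}\|G_i\|_2\},\qquad \hat\tau=\max_i\hat\tau_i,\qquad \hat\tau_R=4\max_i\hat\tau_i/\hat\sigma_{ii}.$$

Finally, let

$$u_n(\delta)=\Big\{\frac{g_F\log(p/\delta)}{n}\Big\}^{1/2}+\frac{g_2\log(np/\delta)}{\delta^2n}.$$

**Theorem 1** (Coverage and radius). *For every centered stationary Gaussian process and all $n$, $p$ and $\delta$,*

$$P\big(|\hat\Sigma-\Sigma|_\infty\le\hat\tau\big)\ge1-\delta,\qquad P\big(|\hat R-R|_\infty\le\hat\tau_R\big)\ge1-\delta.$$

*Under (2), $\hat\tau\le Cv_0u_n(\delta)$ with probability at least $1-\delta$. If also $u_n(\delta)\le c$, then $\hat\tau_R\le Cu_n(\delta)$ with probability at least $1-2\delta$.*

**Remark 1.** For fixed $\delta$ the radius is of order at most $u_n$, with no condition relating $p$ to $n$. This follows from $\|G_i\|_2\le\kappa_r(G_i)$ and Lemma A.2(iii). The numerical constants have not been optimized, and they are too large for use at moderate sample sizes.

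Both terms of $u_n(\delta)$, including the factor $\delta^{-2}$, are necessary. Since $\|R_{[i]}\|_2\le\|R_{[i]}\|_F$, nothing is lost by assuming $g_2\le\sqrt{ng_F}$.

**Theorem 2** (Lower bound). *Let $\delta\le1/16$, $2\le g_F\le g_2\le\sqrt{ng_F}$ and $g_F\log p\le n$, with $p$ larger than an absolute constant. Let $\hat{\mathcal C}$ be any confidence set that contains $\Sigma$ with probability at least $1-\delta$ for every centered stationary Gaussian process. Then there is a process satisfying (2) with $v_0=2$ under which, with probability at least $3/4$, the $|\cdot|_\infty$-diameter of $\hat{\mathcal C}$ is at least*

$$c\Big\{\Big(\frac{g_F\log p}{n}\Big)^{1/2}+\frac{g_2\log p}{\delta^2n}\Big\}.$$

**Remark 2.** Suppose that $p$ is at least a positive power of $n$ and $\delta\ge1/p$. Then Theorems 1 and 2 match, so one region is optimal for all these $(g_F,g_2)$ at once. This contrasts with nonparametric function estimation, where confidence intervals cannot adapt to unknown smoothness [16].

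**Remark 3** (Unknown mean). If the mean is unknown, center each column of $H_i$. The statements about $\hat\tau$ in Theorem 1 then hold with $\Sigma$ replaced by $\Sigma-\operatorname{Cov}(\bar X)$, where $\bar X=m^{-1}\sum_{t\le m}X_t$. The same region covers $\Sigma$ itself whenever $|\operatorname{Cov}(\bar X)|_\infty\le\frac12\max_i\kappa_r(EG_i)$. Some condition is needed, because a random constant added to a series cannot be told apart from its mean.

## 4. Estimation of covariance and precision matrices without tuning

Let $S_\tau$ be a generalized thresholding function [19]. In particular, $S_\tau(x)=0$ for $|x|\le\tau$, and $|S_\tau(x)-x|\le\tau$ for all $x$. Put $\tilde\Sigma=(S_{2\hat\tau}(\hat\sigma_{ij}))$.

For the precision matrix, let $e_j$ be the $j$th coordinate vector and let $(\hat\beta_j,\hat s_j)$ solve the linear program

$$\min s\quad\text{subject to}\quad|\beta|_1\le s,\quad|\hat\Sigma\beta-e_j|_\infty\le\hat\tau s.$$

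This is CLIME with the self-tuning device of [11]. As in [9], let $\hat\omega_{ij}=\hat\omega_{ji}$ be whichever of $(\hat\beta_j)_i$ and $(\hat\beta_i)_j$ is smaller in absolute value, and put $\hat\Omega=(\hat\omega_{ij})$.

**Theorem 3.** *Let $0\le q<1$. The following statements hold on the event $|\hat\Sigma-\Sigma|_\infty\le\hat\tau$, which has probability at least $1-\delta$.*

*(i) If $\max_i\sum_j|\sigma_{ij}|^q\le c_p$, then*

$$\|\tilde\Sigma-\Sigma\|_2\le3c_p\hat\tau^{1-q},\qquad p^{-1}\|\tilde\Sigma-\Sigma\|_F^2\le9c_p\hat\tau^{2-q}.$$

*Every zero entry is estimated by zero, and every entry with $|\sigma_{ij}|>3\hat\tau$ receives the correct sign.*

*(ii) Suppose that $\Omega=(\omega_{ij})$ exists and $\max_i\sum_j|\omega_{ij}|^q\le c_p$. Put $M_p=\|\Omega\|_1$ and $\epsilon=2M_p^2\hat\tau$. Then*

$$|\hat\Omega-\Omega|_\infty\le\epsilon,\qquad\|\hat\Omega-\Omega\|_2\le4c_p\epsilon^{1-q},\qquad p^{-1}\|\hat\Omega-\Omega\|_F^2\le4c_p\epsilon^{2-q}.$$

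*If also $8c_p\epsilon^{1-q}\le M_p$, then hard thresholding of $\hat\Omega$ at $\hat\xi=8\|\hat\Omega\|_1^2\hat\tau$ removes every zero entry. It retains the correct sign of every entry with $|\omega_{ij}|>5\epsilon$.*

**Remark 4.** By Remark 1, these are the rates of [22], with constants depending on $\delta$. They are attained without knowledge of $g_F$, $g_2$, $v_0$, $q$, $c_p$ or $M_p$. For centered stationary Gaussian data this settles both tuning problems of [22], although by replacing cross-validation and not by justifying it. Part (i) also holds for $R$, with $\hat R$ and $\hat\tau_R$.

## 5. Recovery of the dependence graph

Let $\mathcal E$ be the set of pairs $i<j$ for which $X_{[i]}$ and $X_{[j]}$ are not independent. It contains the off-diagonal support of $\Sigma$, and equals it when uncorrelated series are independent, as in separable models. We show that $\mathcal E$ can be recovered from signals far weaker than $u_n$. The mean is unknown throughout this section.

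### 5.1. A self-normalized inequality

For real numbers $s_{-K},\dots,s_K$, define

$$V_\pm=\frac1K\sum_{k=1}^Ks_{\pm k}^2,\qquad T=\frac{|s_0|}{\max(V_+,V_-)^{1/2}},\tag{3}$$

with $0/0=0$. Put $\pi_K(\lambda)=1$ for $\lambda\le1$, and

$$\pi_K(\lambda)=\lambda\Big(\frac{K+1}{K+\lambda^2}\Big)^{(K+1)/2}\qquad\text{for }\lambda>1.$$

On $[1,\infty)$ this function decreases strictly to zero.

**Theorem 4.** *For every centered stationary Gaussian sequence, every $K\ge1$ and every $\lambda\ge1$,*

$$P(T>\lambda)\le P(s_0^2>\lambda^2V_+)\le\pi_K(\lambda).$$

**Remark 5.** For white noise, $s_0/\sqrt{V_+}$ has Student's distribution, whose density is proportional to $\pi_K(\lambda)/\lambda$ for $\lambda\ge1$. Thus white noise is least favorable up to a factor of order $\lambda^2$. A result in the same spirit, for independent Gaussian variables with unequal variances, is given in [3]. The loss is modest in the far tail. With $K=238$ and the 5% Bonferroni level for the $p=907$ nodes of [22], the critical value is about 6.3, against about 5.5 for Student's distribution.

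### 5.2. The procedure and its error rate

A *probe* is a triple $(a,b,M)$. Here $M\ge5$ is an integer with $K=\lfloor n/M\rfloor\ge1$, and $a$ and $b$ are real filters supported in $[-K,K]$. Let $\mathcal I=\{2K+1,\dots,n-2K\}$ and $\ell=n-4K$. For a pair $i<j$, the probe gives a statistic in three steps.

1. Restrict the filtered series $b*X_{[j]}$ to $\mathcal I$, center it, and rescale it to have norm $\sqrt\ell$. Call the result $y$, with $y=0$ if the restriction is constant.
2. Let $w$ be the Euclidean projection of $y$ on the polytope
$$\mathcal Q=\Big\{w\in\mathbb R^{\mathcal I}:\ \sum_tw_t=0,\ \ |\operatorname{Re}\check w(\omega)|,\,|\operatorname{Im}\check w(\omega)|\le M\sqrt\ell\ \text{ for all }\omega\in\tfrac{\pi}{4\ell}\mathbb Z\Big\}.$$
3. Compute $s_k=\sum_{t\in\mathcal I}(a*X_{[i]})_{t+k}\,w_t$ for $|k|\le K$, and form $T$ by (3).

The filters serve to prewhiten the series, and the projection removes spectral peaks that prewhitening has missed. Given a finite nonrandom set $\mathcal D$ of probes, define

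$$\mathsf p_{ij}=|\mathcal D|\min_{\mathcal D}\pi_K(T),\qquad\hat{\mathcal E}=\Big\{i<j:\ \mathsf p_{ij}<\delta\Big/\binom p2\Big\}.$$

**Corollary 1** (Error control). *For every stationary Gaussian process and all $n$, $p$, $\delta$ and $\mathcal D$, we have $P(\hat{\mathcal E}\subseteq\mathcal E)\ge1-\delta$.*

For the results on power, let $L=\lceil(\log p)^{1/3}\rceil$. Take $\mathcal D$ to be all probes with $M\le5+L$ whose filters are supported in $[-L,L]$ and have coefficients in $2^{-L}\mathbb Z\cap[-L,L]$. Then $\log|\mathcal D|=O(L^2)=o(\log p)$, so the procedure needs $p^{2+o(1)}$ operations times a polynomial in $n$.

### 5.3. The detection boundary

Standardize two series to have unit variance. We say that the pair has *type* $(h_1,h_2,\phi)$ and *strength* $\theta\ge0$ if its spectral densities are $h_1^2$ and $h_2^2$ and its cross-spectral density is $\theta\phi h_1h_2$, where $h_1,h_2\ge0$ and $\|\phi\|_{L^2}=1$. Thus $\theta$ is the root mean square coherence. In a separable model, $\phi=\pm1$ and $\theta=|\rho_{ij}|$.

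We call a class $\mathcal K$ of types *regular* if:

- it is compact in $(L^2)^3$;
- $h_1,h_2>0$ almost everywhere, for each member;
- $|\phi|\le B$ for a constant $B$ common to all members.

No smoothness or rate of decay is required. Any finite set of types with positive densities and bounded $\phi$ is regular. So is the class of fractionally integrated noises with arbitrary individual exponents $\alpha\in[\alpha_0,1]$, $\alpha_0>0$, coupled with bounded delays. Regularity excludes dependence that is confined to a shrinking frequency band or that escapes to growing lags.

In the rest of this section, $n,p\to\infty$ with $\log p=o(n)$. The level $\delta$, the number $\eta\in(0,1)$ and the regular class $\mathcal K$ are fixed. We take $g_2$ to be the supremum over $\mathcal K$ of the spectral norms of the $n\times n$ autocorrelation matrices.

**Theorem 5** (Power). *Let $z=z_n\ge1$ satisfy $zg_2=o(n)$. For all large $n$, every pair with type in $\mathcal K$ and strength*

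$$\theta\ge(1+\eta)\,\frac{2\sqrt{\log p}+\sqrt{2z}}{\sqrt n}$$

*belongs to $\hat{\mathcal E}$ with probability at least $1-11e^{-z}$. Consequently:*

*(i) Uniformly over $\mathcal K$, a pair with $\theta\ge(2+\eta)\sqrt{(\log p)/n}$ is selected with probability tending to one. No further condition on the memory is needed.*

*(ii) Suppose that $g_2\log p=o(n)$ and $|\mathcal E|\le p^\vartheta$ for a constant $\vartheta\ge0$. If every edge has type in $\mathcal K$ and strength at least $(2+\sqrt{2\vartheta}+\eta)\sqrt{(\log p)/n}$, then $P(\hat{\mathcal E}=\mathcal E)\ge1-\delta-o(1)$.*

**Theorem 6** (Sharpness). *Let $h_1,\dots,h_p$ and $\phi_{ij}$ be known, with $(h_i,h_j,\phi_{ij})\in\mathcal K$ for all $i<j$. Under $P_0$, let the series be independent with spectral densities $h_i^2$. Under $P_{ij}$, let only the pair $(i,j)$ be coupled, with type $(h_i,h_j,\phi_{ij})$ and strength $\theta\le(2-\eta)\sqrt{(\log p)/n}$. Then every graph estimator $\tilde{\mathcal E}$ with $P_0(\tilde{\mathcal E}\ne\emptyset)\le\delta$ satisfies*

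$$\binom p2^{-1}\sum_{i<j}P_{ij}(\tilde{\mathcal E}\neq\emptyset)\le\delta+o(1).$$

**Remark 6.** The boundary $2\sqrt{(\log p)/n}$ is the size of the largest sample correlation among independent white noises [8]. By Theorems 5(i) and 6, the same boundary holds for every regular class of spectra. Neither heterogeneous long memory, nor ignorance of the spectra, nor validity over all stationary Gaussian processes changes the constant. The condition $g_2\log p=o(n)$ in Theorem 5(ii) is implied by the assumption $u_n\to0$ of [22].

## 6. Extension to sub-Gaussian data

The tail bound extends to the linear model of [22], at the cost of its explicit constant. Only the covariances need to be stationary.

**Theorem 7.** *Let $s_k=\sum_lf_{kl}\varepsilon_l$ for $|k|\le K$, with square-summable nonrandom coefficients. Suppose that the $\varepsilon_l$ are independent, have mean zero and variance one, and satisfy $(E|\varepsilon_l|^j)^{1/j}\le K_0\sqrt j$ for all $j\ge1$. If $(s_k)$ has a Toeplitz covariance matrix, then*

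$$P(T>\lambda)\le4\exp\{-c_0\min(\lambda^2,K)\}\qquad\text{for all }\lambda>0,$$

*where $c_0>0$ depends only on $K_0$.*

With this bound in place of $\pi_K$, Corollary 1 holds whenever each series is a second-order stationary linear process of this form.

We do not treat nonstationary or heavy-tailed data, both of which are allowed in [22]. We also do not obtain a sharp detection boundary for conditional independence graphs.

## Appendix: Technical lemmas

The first lemma collects known facts. For (i) see [5, 15], for (ii) see [7], and (iii) is Šidák's inequality [23].

**Lemma A.1.** *Let $g$ be a standard Gaussian vector and $z>0$.*

*(i) If $M$ is symmetric, then $P(g^\top Mg-\operatorname{tr}M>2\|M\|_F\sqrt z+2\|M\|_2z)\le e^{-z}$. If $M\succeq0$, then $P(g^\top Mg-\operatorname{tr}M<-2\|M\|_F\sqrt z)\le e^{-z}$.*

*(ii) If $F$ is $L_0$-Lipschitz, then $\operatorname{Var}F(g)\le L_0^2$. Each of the events $\pm\{F(g)-EF(g)\}\ge L_0\sqrt{2z}$ has probability at most $e^{-z}$, for $L_0>0$.*

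*(iii) For vectors $v_k$ and numbers $x_k$, $P(|v_k^\top g|\le x_k\text{ for all }k)\ge\prod_kP(|v_k^\top g|\le x_k)$.*

*(iv) If $\xi=Fg$ and $\xi'=F'g$ have covariance matrices $A$ and $A'$, then $\xi^\top\xi'=g^\top Mg$ for a symmetric $M$ with $\|M\|_F^2\le\|A\|_F\|A'\|_F$ and $\|M\|_2^2\le\|A\|_2\|A'\|_2$.*

*(v) If $w$ is supported on $\ell$ consecutive integers, then $\sup|\check w|$ is at most twice the maximum of $|\check w|$ over $\frac\pi{4\ell}\mathbb Z$.*

For (iv), symmetrize $F^\top F'$ and use $\|F^\top F'\|_F^2=\operatorname{tr}(AA')$. Part (v) follows from Bernstein's inequality for polynomials, since every frequency is within $\pi/(8\ell)$ of the grid.

**Lemma A.2.** *In the setting of Theorem 1, put $\kappa=\max_i\kappa_r(EG_i)$ and $\hat\kappa=\max_i\kappa_r(G_i)$.*

*(i) With probability at least $1-\delta/4$, $|\hat\Sigma-\Sigma|_\infty\le\sqrt2\,\hat\kappa+(4+\sqrt2)\kappa$.*

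*(ii) With probability at least $1-3\delta/4$, $\kappa\le\hat\tau/7$.*

*(iii) Under (2), with probability at least $1-\delta$,*

$$\hat\kappa\le7v_0(g_Fr/n)^{1/2}+8v_0g_2r/n,\qquad\max_i\|G_i\|_2\le Cv_0g_2\log(np/\delta)/n.$$

**Lemma A.3.** *Let $\mathcal K$ be regular and $\epsilon>0$. There is a finite set of real, finitely supported filters with dyadic rational coefficients that contains, for every $(h_1,h_2,\phi)\in\mathcal K$, filters $a$, $b$ and $b'$ with*

$$\|\check ah_1-1\|_{L^2}<\epsilon,\qquad\|\check bh_2-\phi\|_{L^2}<\epsilon,\qquad\|\check b'h_2-1\|_{L^2}<\epsilon.$$

*Moreover, $g_2=o(n)$ for this class.*

## Proofs of technical lemmas

**Proof of Lemma A.2.** Write $A_i=EG_i$. By stationarity, each column of $m^{-1/2}H_i$ is $N(0,A_i)$.

Let $A\succeq0$ have eigenvalues $\nu_1\ge\nu_2\ge\cdots$, padded with zeros. By von Neumann's trace inequality,

$$\kappa_r(A)=\max\Big\{\sum_kw_k\nu_k:\ 0\le w_k\le1,\ \sum_kw_k^2\le r\Big\}.$$

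Put $\nu_*=(\sum_{k>r}\nu_k^2)^{1/2}$. Then

$$r\nu_{r+1}\le\kappa_r(A),\qquad\sqrt r\,\nu_*\le\kappa_r(A).\tag{A.1}$$

The first inequality follows by giving weight one to the $r$ largest eigenvalues. If $\nu_*\le\sqrt r\nu_{r+1}$, the second follows from the first. Otherwise, use the weights $w_k=\sqrt r\nu_k/\nu_*$ for $k>r$.

*Part (i).* Fix $i$ and $j$. Let $\Pi$ be the orthogonal projection on the span of $r$ leading eigenvectors of $A_i$ and $r$ leading eigenvectors of $A_j$, or the identity if $r\ge m$. Write $\hat\sigma_{ij}=U+U'$, where

$$U=m^{-2}\operatorname{tr}(H_i^\top\Pi H_j),\qquad U'=m^{-2}\operatorname{tr}\{H_i^\top(I-\Pi)H_j\}.$$

The matrix $\Pi/\sqrt2$ is admissible in the definition of $\kappa_r$. By the Cauchy–Schwarz inequality,

$$|U|\le\{\operatorname{tr}(\Pi G_i)\operatorname{tr}(\Pi G_j)\}^{1/2}\le\sqrt2\,\hat\kappa,\qquad|EU|\le\sqrt2\,\kappa.$$

Next, $U'$ is the average of $m$ inner products between corresponding columns of $m^{-1/2}(I-\Pi)H_i$ and $m^{-1/2}(I-\Pi)H_j$. By (A.1), the covariance matrix of each column has spectral norm at most $\kappa/r$ and Frobenius norm at most $\kappa/\sqrt r$.

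Express all the data as a linear function of one standard Gaussian vector $g$. Lemma A.1(iv) and the triangle inequality give $U'=g^\top Mg$ with $\|M\|_2\le\kappa/r$ and $\|M\|_F\le\kappa/\sqrt r$. By Lemma A.1(i), $|U'-EU'|\le4\kappa$ with probability at least $1-2e^{-r}$. Since $2p^2e^{-r}\le\delta/4$, a union bound proves (i).

*Part (ii).* Fix one nonrandom index $i$ with $\kappa_r(A_i)=\kappa$. No union bound over the series is needed. Let $(\nu_k,v_k)$ be the eigenpairs of $A_i$, and let $w_k$ be optimal weights. Put $\epsilon=\delta/4$ and $z=\log(1/\epsilon)$.

The variable $Y=\sum_{k\ge2}w_kv_k^\top G_iv_k$ satisfies $Y\le\kappa_r(G_i)$ and $EY\ge\kappa-\nu_1$. It is an average of $m$ quadratic forms in $g$, each with eigenvalues in $[0,\nu_2]$. Hence $Y=g^\top Mg$ with $0\preceq M\preceq\nu_2I$, so that $\|M\|_F^2\le\nu_2EY$. With probability at least $1-\epsilon$,

$$Y\ge EY-2(z\nu_2EY)^{1/2}\ge\tfrac12EY-2z\nu_2,$$

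and therefore

$$\kappa\le2\kappa_r(G_i)+\nu_1+4z\nu_2.\tag{A.2}$$

For $l\in\{1,2\}$ with $\nu_l>0$, put $Y_l=\sum_{k\le l}v_k^\top G_iv_k/\nu_k$. This is an average of $m$ possibly dependent $\chi^2_l$ variables. Jensen's inequality gives $Ee^{-tY_l}\le(1+2t)^{-l/2}$ for $t>0$. Chernoff's bound then gives $P(Y_l\le lx)\le(ex)^{l/2}$ for $0<x\le1$.

Since $Y_l\le l\|G_i\|_2/\nu_l$, with probability at least $1-2\epsilon$ we have

$$\nu_1\le e\epsilon^{-2}\|G_i\|_2,\qquad\nu_2\le e\epsilon^{-1}\|G_i\|_2.$$

Insert these bounds in (A.2) and use $z\le1/(e\epsilon)$. This yields

$$\kappa\le2\kappa_r(G_i)+16(e+4)\delta^{-2}\|G_i\|_2\le\hat\tau_i/7.$$

*Part (iii).* Fix $i$, and put $x=(X_{i1},\dots,X_{in})^\top$ and $\Gamma=mA_i$. Each entry of $m^2G_i$ is the inner product of two Gaussian vectors with covariance matrix $\Gamma$. By Lemma A.1(iv), its variance is at most $2\|\Gamma\|_F^2$. Thus

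$$E\|G_i\|_F^2\le3\|\Gamma\|_F^2/m^2\le12v_0^2g_F/n,\qquad E\kappa_r(G_i)\le\sqrt r\,E\|G_i\|_F\le v_0(12g_Fr/n)^{1/2}.$$

The function $\kappa_r(G_i)^{1/2}=\max_Wm^{-1}\|W^{1/2}H_i\|_F$ is a seminorm of $x$, bounded by $m^{-1/2}\|x\|$. As a function of a standard Gaussian vector, it is therefore $(v_0g_2/m)^{1/2}$-Lipschitz. By Lemma A.1(ii), with probability at least $1-e^{-r}$,

$$\kappa_r(G_i)\le2E\kappa_r(G_i)+4rv_0g_2/m.$$

A union bound gives the first inequality with probability at least $1-\delta/2$.

For the second, Parseval's identity gives $\|H_i\|_2\le\sup|\check x|$. At each of the $8n$ grid frequencies in Lemma A.1(v), the real and imaginary parts of $\check x$ are centered Gaussian with variance at most $nv_0g_2$. A union bound over frequencies and series gives the second inequality with probability at least $1-\delta/2$. $\square$

**Proof of Lemma A.3.** Fix a type. Trigonometric polynomials are dense in $L^2(h^2d\omega)$ for every $h\in L^2$. Since $h_1,h_2>0$ almost everywhere, we can approximate $1/h_1$ in $L^2(h_1^2d\omega)$, and $\phi/h_2$ and $1/h_2$ in $L^2(h_2^2d\omega)$.

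These functions are conjugate symmetric, so the coefficients may be taken real, and then dyadic. Trigonometric polynomials are bounded, so the three strict inequalities persist in a neighborhood of the type. Finitely many such neighborhoods cover $\mathcal K$.

A unit vector $v\in\mathbb R^n$ satisfies $|\check v|^2\le n$. Hence, for every $x>0$, the $n\times n$ Toeplitz matrix of $h^2$ has norm at most $x+n\int_{h^2>x}h^2\,d\omega/2\pi$. Compactness makes the functions $h^2$ uniformly integrable, so $g_2=o(n)$. $\square$

## Proofs of main results

**Proof of Theorem 1.** We have $\hat\kappa\le\hat\tau/14$. By Lemma A.2(i) and (ii), with probability at least $1-\delta$,

$$|\hat\Sigma-\Sigma|_\infty\le\Big(\frac{\sqrt2}{14}+\frac{4+\sqrt2}{7}\Big)\hat\tau\le\frac78\,\hat\tau.\tag{A.3}$$

The bound on $\hat\tau$ follows from Lemma A.2(iii).

For correlations, apply (A.3) to the series $X_{[i]}/\sqrt{\sigma_{ii}}$. With $\tau^*=\max_i\hat\tau_i/\sigma_{ii}$, it gives $|\hat\sigma_{ij}-\sigma_{ij}|\le\tau^*\sqrt{\sigma_{ii}\sigma_{jj}}$ for all $i$ and $j$. Since $|\hat\rho_{ij}|\le1$, it follows that

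$$|\hat R-R|_\infty\le2\tau^*,\qquad\tau^*\le(1+\tau^*)\hat\tau_R/4.$$

If $\hat\tau_R\le2$, the second inequality gives $2\tau^*\le\hat\tau_R$. If $\hat\tau_R>2$, coverage is trivial. Finally, when $\tau^*\le Cu_n(\delta)\le1/2$, we have $\hat\sigma_{ii}\ge\sigma_{ii}/2$ for all $i$, so that $\hat\tau_R\le8\tau^*$.

For Remark 3, note that Lemma A.2(i) and (ii) use only that the columns of the $H_i$ are jointly Gaussian and centered, with a common covariance matrix for each $i$. This remains true after centering the columns. Centering increases neither $\kappa_r(G_i)$ nor $\|G_i\|_2$, so part (iii) also remains true. The slack $\hat\tau/8$ in (A.3) absorbs a bias of at most $\kappa/2\le\hat\tau/14$. $\square$

**Proof of Theorem 2.** It suffices to obtain each of the two terms separately.

*The first term.* Let $N=\lceil n/\lfloor g_F\rfloor\rceil$, so that $N\le3n/g_F$. Repeat $N$ independent $N(0,\Sigma)$ vectors periodically. The resulting process is stationary and Gaussian. Each vector occurs at most $g_F$ times in the sample, so the first two bounds in (2) hold.

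Put $h^2=\min\{1/4,(\log p)/(2N)\}$, which is at least $g_F\log p/(6n)$. Compare $\Sigma=I$ with the uniform mixture of the $p$ alternatives $\Sigma=I-he_ie_i^\top$. The chi-square divergence of the mixture is

$$p^{-1}\{(1-h^2)^{-N/2}-1\}\le p^{-1}e^{Nh^2}\le p^{-1/2}.$$

Under $\Sigma=I$, the set $\hat{\mathcal C}$ therefore contains both $I$ and some alternative with probability at least $1-2\delta-p^{-1/4}\ge3/4$. Its diameter is then at least $h$.

*The second term.* Let $Z_t$ and $\zeta$ be independent $N(0,I)$ vectors, and let $Q_a$ be the law of $X_t=Z_t+\sqrt a\,\zeta$. Here $\|R_{[i]}\|_2\le1+na$ and $n^{-1}\|R_{[i]}\|_F^2\le1+na^2$. Hence $Q_a$ satisfies (2) for all $a\le a_0=g_2/(2n)$.

Let $\xi$ be an independent standard normal variable, and define $x$ by $P(|\xi|\le x)=8\delta$. Then $x\le11\delta<1$. Put $b=\sqrt{a_0}/x$ and consider

$$X_t=Z_t+b\,\xi\,\zeta.$$

Given $\zeta$, this is a centered stationary Gaussian process with covariance matrix $I+b^2\zeta\zeta^\top$. So $\hat{\mathcal C}$ misses this matrix with probability at most $\delta$. Conditionally on $|\xi|\le x$, it misses it with probability at most $1/8$. The same bound therefore holds conditionally on $\xi=\xi_0$, for some $|\xi_0|\le x$.

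Given $\xi=\xi_0$, the process has law $Q_a$ with $a=b^2\xi_0^2\le a_0$. Thus $\hat{\mathcal C}$ also contains $(1+a)I$ with probability at least $15/16$. For large $p$, $\max_i\zeta_i^2\ge\log p$ with probability at least $15/16$. Under $Q_a$, the diameter is therefore at least

$$b^2\log p-a_0\ge c\,\delta^{-2}g_2(\log p)/n$$

with probability at least $3/4$. $\square$

**Proof of Theorem 3.** The argument is deterministic and follows [9, 19].

(i) If $|\sigma_{ij}|\le\hat\tau$, then $\tilde\sigma_{ij}=0$. In all cases $|\tilde\sigma_{ij}-\sigma_{ij}|\le3\hat\tau$. This proves the claims about zeros and signs, and gives $|\tilde\sigma_{ij}-\sigma_{ij}|\le3\min(|\sigma_{ij}|,\hat\tau)$. Sum this bound and its square along each row, and use $\|M\|_2\le\|M\|_1$ for symmetric $M$.

(ii) Let $\omega_j$ be the $j$th column of $\Omega$. The pair $(\omega_j,|\omega_j|_1)$ is feasible, so $|\hat\beta_j|_1\le\hat s_j\le|\omega_j|_1\le M_p$. Therefore

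$$|\hat\beta_j-\omega_j|_\infty=|\Omega(\Sigma\hat\beta_j-e_j)|_\infty\le2M_p\hat\tau\hat s_j\le\epsilon.$$

After symmetrization, $|\hat\Omega-\Omega|_\infty\le\epsilon$ and $|\hat\omega_j|_1\le|\omega_j|_1$. Put $S=\{i:|\omega_{ij}|>\epsilon\}$. The last inequality implies

$$|\hat\omega_j-\omega_j|_1\le2\sum_{i\in S}|\hat\omega_{ij}-\omega_{ij}|+2\sum_{i\notin S}|\omega_{ij}|\le4c_p\epsilon^{1-q}.$$

This gives the two norm bounds. Under the additional condition, $M_p/2\le\|\hat\Omega\|_1\le M_p$. Hence $\epsilon\le\hat\xi\le4\epsilon$, which proves the last assertion. $\square$

**Proof of Theorem 4.** The first inequality is immediate, and we may assume $\lambda>1$. The event $\{s_0^2>\lambda^2V_+\}$ is open. By adding white noise of vanishing variance, we may therefore assume that the covariance matrix is positive definite.

Let $\Gamma_k$ be the covariance matrix of $k$ consecutive terms. For $t\ge0$, put

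$$D_k=\det(I+t\Gamma_k),\qquad D_0=1,\qquad v_k=D_{k+1}/D_k.$$

Consider the stationary sequence obtained by adding unit white noise to $\sqrt t\,s$. The number $v_k$ is the conditional variance of one of its terms given the next $k$ terms. Hence $v_0\ge v_1\ge\dots\ge v_K$, and

$$D_K=v_0\cdots v_{K-1}\ge v_K^K.\tag{A.4}$$

As a function of $t$, $v_K$ is continuous, equals one at zero and tends to infinity. Choose $t>0$ so that $v_K=v:=(K+\lambda^2)/(K+1)$.

Tilt the law of $s$ by the factor $\exp(-tKV_+/2)$, whose mean is $D_K^{-1/2}$. Under the tilted law, $s_0$ is centered Gaussian with some variance $\sigma^2$. Computing $E\exp\{-t(s_0^2+KV_+)/2\}$ in two ways gives

$$D_{K+1}^{-1/2}=D_K^{-1/2}(1+t\sigma^2)^{-1/2}.$$

Thus $t\sigma^2=v-1$. By Markov's inequality and (A.4),

$$P(s_0^2>\lambda^2V_+)\le E\exp\Big\{\frac{tK}{2}\Big(\frac{s_0^2}{\lambda^2}-V_+\Big)\Big\}=D_K^{-1/2}\Big\{1-\frac{K(v-1)}{\lambda^2}\Big\}^{-1/2}\le v^{-K/2}\Big(\frac v{\lambda^2}\Big)^{-1/2}.$$

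The right side equals $\pi_K(\lambda)$. $\square$

**Proof of Corollary 1.** Let $(i,j)\notin\mathcal E$, fix a probe and condition on $X_{[j]}$. Then $w$ is fixed and the law of $X_{[i]}$ is unchanged. The sequence $(s_k)$ is stationary and Gaussian, and it is centered because $\sum_tw_t=0$. Theorem 4 gives $P\{\pi_K(T)<x\}\le x$ for all $x\in(0,1)$. Take a union bound over probes and pairs. $\square$

**Proof of Theorem 5.** The statistic does not depend on the means or variances of the two series, so we standardize them. Write $\psi[\xi]$ for the result of passing a process $\xi$ through the filter with transfer function $\psi$. In distribution,

$$X_{[j]}=h_2[\xi],\qquad X_{[i]}=\theta(h_1\phi)[\xi]+h_1[\zeta].$$

Here $\xi$ is unit white noise, and $\zeta$ is an independent stationary Gaussian process with spectral density $1-\theta^2|\phi|^2\le1$.

Fix $\gamma\in(0,1/10)$. Choose $M$ so large that

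$$4/M\le\gamma,\qquad e^{-M^2/(2B^2)}\le1/4,\qquad12Be^{-M^2/(4B^2)}\le\gamma.$$

Put $\epsilon=\gamma/(2+B+3M)$, take $a$ and $b$ from Lemma A.3, and write $\psi_1=\check ah_1$ and $\psi_2=\check bh_2$. For large $n$ the probe $(a,b,M)$ belongs to $\mathcal D$, with $\ell\ge(1-\gamma)n$ and $K\ge n/(2M)$. The filters come from a finite set, so all remainder terms below are uniform over $\mathcal K$.

We use the following consequence of Lemma A.1(ii). Let $U$ be a centered stationary Gaussian process with variance at most $\sigma^2$ and spectral density at most a constant multiple of $1+h_1^2+h_2^2$. On an interval $\mathcal J$ of length at most $n$, its covariance matrix has norm $O(g_2)$. Since $zg_2=o(n)$, with probability at least $1-e^{-z}$,

$$\|U_{\mathcal J}\|\le\sigma|\mathcal J|^{1/2}+o(\sqrt n).\tag{A.5}$$

*Step 1: the weights.* Let $v$ be the restriction of $\phi[\xi]$ to $\mathcal I$, and let $v^\circ$ be $v$ minus its average. The covariance matrix of $v$ has trace $\ell$ and norm at most $B^2$. Apply Lemma A.1(ii) to $\|v\|$ and to the average of $v$, and apply (A.5) to $(\psi_2-\phi)[\xi]$. With probability at least $1-5e^{-z}$,

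$$\|v\|=\sqrt\ell+o(\sqrt n),\qquad\|v-v^\circ\|=o(\sqrt n),\qquad\|(b*X_{[j]})_{\mathcal I}-v\|\le\epsilon\sqrt\ell+o(\sqrt n).$$

After centering and rescaling, this gives $\|y-v^\circ\|\le2\epsilon\sqrt\ell+o(\sqrt n)$.

Let $\Delta$ be the distance from $v^\circ$ to $\mathcal Q$. Within the hyperplane $\sum_tw_t=0$, the polytope is defined by $16\ell$ linear functionals. Each has variance at most $B^2\ell$ when evaluated at $v^\circ$. By Lemma A.1(iii),

$$P(\Delta=0)\ge\big(1-2e^{-M^2/(2B^2)}\big)^{16\ell}\ge\exp\big(-64\ell e^{-M^2/(2B^2)}\big).$$

On the other hand, $\Delta$ is a $B$-Lipschitz function of a standard Gaussian vector, so $P(\Delta=0)\le\exp\{-(E\Delta)^2/(2B^2)\}$. Comparing the two bounds gives $E\Delta\le\gamma\sqrt\ell$. Hence $\Delta\le\gamma\sqrt\ell+o(\sqrt n)$ with probability at least $1-e^{-z}$.

Projection on $\mathcal Q$ is a contraction and fixes the origin. Using also Lemma A.1(v), we obtain

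$$\|w-v\|\le(2\epsilon+\gamma)\sqrt\ell+o(\sqrt n),\qquad\|w\|\le\sqrt\ell,\qquad\sup|\check w|\le3M\sqrt\ell.\tag{A.6}$$

The last two inequalities hold deterministically.

*Step 2: the signal.* Write $s_k=\theta s_k'+s_k''$, where

$$s_k'=\sum_{t\in\mathcal I}U_{t+k}w_t,\qquad U=(\psi_1\phi)[\xi],\qquad s_k''=\sum_{t\in\mathcal I}(\psi_1[\zeta])_{t+k}w_t.$$

We have $\|(\psi_1-1)\phi\|_{L^2}\le B\epsilon$. By (A.5), with probability at least $1-2e^{-z}$,

$$\|U_{\mathcal I}-v\|\le B\epsilon\sqrt\ell+o(\sqrt n),\qquad\|U_{[1,n]}\|\le2\sqrt n.$$

Together with (A.6), this gives, for large $n$,

$$s_0'\ge\|v\|^2-\|v\|\,\|w-v\|-\|U_{\mathcal I}-v\|\,\|w\|\ge(1-3\gamma)\ell.$$

Parseval's identity gives

$$\frac1K\sum_{|k|\le K}s_k'^{\,2}\le\frac{\sup|\check w|^2\,\|U_{[1,n]}\|^2}{K}\le72M^3\ell.$$

*Step 3: the noise.* Given $\xi$, the sequence $s''$ is centered, stationary and Gaussian, with spectral density at most $|\check w\psi_1|^2$. Its standard deviation is at most

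$$\|w\|+\sup|\check w|\,\|\psi_1-1\|_{L^2}\le(1+\gamma)\sqrt\ell.$$

The spectral density of $s''/\sqrt\ell$ is at most $9M^2\sup|\check a|^2\,h_1^2$, so (A.5) applies to it. With probability at least $1-3e^{-z}$,

$$s_0''\ge-(1+\gamma)\sqrt{2z\ell},\qquad\max_\pm\frac1K\sum_{k=1}^K(s''_{\pm k})^2\le(1+2\gamma)^2\ell.$$

*Step 4: conclusion.* Put $\lambda=(2+\gamma)\sqrt{\log p}$. Since $\lambda^2=o(K)$, we have $\log\pi_K(\lambda)=-\{1+o(1)\}\lambda^2/2$. Because $\log|\mathcal D|=o(\log p)$, for large $n$ the pair is selected whenever $T>\lambda$.

By Steps 1–3, with probability at least $1-11e^{-z}$,

$$s_0\ge\theta(1-3\gamma)\ell-(1+\gamma)\sqrt{2z\ell},\qquad\max(V_+,V_-)^{1/2}\le(1+2\gamma+9M^{3/2}\theta)\sqrt\ell.$$

On this event, $T>\lambda$ provided that

$$\theta\big\{(1-3\gamma)\sqrt\ell-9M^{3/2}\lambda\big\}>(1+2\gamma)\big(\lambda+\sqrt{2z}\big).$$

Since $\lambda=o(\sqrt n)$, the assumption on $\theta$ implies this when $\gamma$ is small enough in terms of $\eta$. This proves the main assertion.

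For (i), Lemma A.3 allows us to choose $z\to\infty$ with $z=o(\log p)$ and $zg_2=o(n)$. For (ii), take $z=(\vartheta+\eta')\log p$ with $\eta'>0$ small, and use a union bound and Corollary 1. In both cases the main assertion is applied with a smaller value of $\eta$. $\square$

**Proof of Theorem 6.** Fix a pair of type $(h_1,h_2,\phi)$. Let $\Pi_0$ be the projection in $L^2$ on the span of $f_t=e^{-\mathrm it\omega}$, $1\le t\le n$. Let $\Pi_l$ be the projection on $h_l$ times this span, for $l=1,2$.

The canonical correlations $c_1,\dots,c_n$ between the two observed series are the singular values of $\theta\Pi_1\phi\Pi_2$, where $\phi$ acts by multiplication. In particular, $\max_kc_k\le\theta B\to0$.

Take $b'$ from Lemma A.3, supported in $[-L_0,L_0]$. For $L_0<t\le n-L_0$, the function $\check b'h_2f_t$ lies in the range of $\Pi_2$ and is within $\epsilon$ of $f_t$. In the Hilbert–Schmidt norm, it follows that

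$$\|\Pi_2-\Pi_0\|_{HS}^2=2n-2\sum_{t=1}^n\|\Pi_2f_t\|_{L^2}^2\le2n\epsilon^2+4L_0.$$

Also $\|\phi\Pi_0\|_{HS}^2=n$. Since $\epsilon$ is arbitrary, uniformly over $\mathcal K$,

$$\sum_kc_k^2\le\theta^2\big(\|\phi\Pi_0\|_{HS}+B\|\Pi_2-\Pi_0\|_{HS}\big)^2\le\{1+o(1)\}n\theta^2.$$

Let $\Lambda_{ij}=dP_{ij}/dP_0$. Under $P_{ij}$, $\log\Lambda_{ij}$ is distributed as

$$\sum_k\big\{-\tfrac12\log(1-c_k^2)+\tfrac12c_k(g_k^2-g_k'^{\,2})\big\},$$

with independent standard normal variables $g_k$ and $g_k'$. Its mean is at most $\{2-3\eta/2+o(1)\}\log p$, and its variance is $O(\log p)$. Put $\Lambda_{ij}'=\Lambda_{ij}\mathbf 1(\Lambda_{ij}\le p^{2-\eta})$. Chebyshev's inequality gives $E_0\Lambda_{ij}'\to1$, uniformly over pairs.

We have $E_0(\Lambda_{ij}')^2\le p^{2-\eta}$. Likelihood ratios of disjoint pairs are independent under $P_0$. If two pairs share one series, their likelihood ratios are conditionally independent with mean one given that series. The covariance of their truncations is therefore at most one.

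The average of the $\Lambda_{ij}'$ thus has variance at most $(p^{2-\eta}+2p)/\binom p2\to0$. It converges to one in $L^1(P_0)$, and so does the average of the $\Lambda_{ij}$. The total variation distance between $P_0$ and the uniform mixture of the $P_{ij}$ therefore tends to zero. $\square$

**Proof of Theorem 7.** We use the shift argument for leverage scores from [2]. We also use the Hoeffding and Hanson–Wright inequalities [20], in the infinite-dimensional form of [22, Lemma A.1]. Let $f$ and $F$ be a deterministic vector and matrix, and put $A=FF^\top$. With $c_1>0$ depending only on $K_0$, these inequalities state that

$$P(|f^\top\varepsilon|>x\|f\|)\le2e^{-c_1x^2},\qquad P\big(\big|\|F\varepsilon\|^2-\operatorname{tr}A\big|>x\big)\le2\exp\{-c_1\min(x^2/\|A\|_F^2,\ x/\|A\|_2)\}.$$

Put $d=\min(\lambda^2/24,K/12)$, and let $\Gamma$ be the covariance matrix of $K$ consecutive terms. Suppose first that $\Gamma$ has rank greater than $d$. Choose $t>0$ so that $A=t\Gamma(I+t\Gamma)^{-1}$ has trace $d$. Then $0\preceq A\preceq I$ and $t\Gamma(I-A)=A$.

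Choose $j$ with $A_{jj}\le d/K$, and let $S=(s_{1-j},\dots,s_{K-j})^\top$. This vector has covariance matrix $\Gamma$, and its $j$th entry is $s_0$. We have

$$|(AS)_j|\le(d/K)^{1/2}\|S\|,\qquad\operatorname{Var}\{((I-A)S)_j\}=(A-A^2)_{jj}/t\le d/(tK).$$

The vector $\sqrt t(I-A)^{1/2}S$ has covariance matrix $A$, and $\|A\|_F^2\le d$. By the two inequalities above, with probability at least $1-4e^{-c_1d/4}$,

$$|((I-A)S)_j|\le d/\sqrt{tK},\qquad t\|S\|^2\ge d/2.$$

On this event, $|s_0|\le(1+\sqrt2)(d/K)^{1/2}\|S\|$.

If $\Gamma$ has rank at most $d$, take $A$ to be the projection on its range. Then $S=AS$ almost surely, and the same bound holds almost surely.

In both cases $s_0^2\le6(d/K)\{s_0^2+2K\max(V_+,V_-)\}$. By the choice of $d$, this gives $T^2\le24d\le\lambda^2$. $\square$
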